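# The Bipartisan Set Is the Unique Most Discriminating Stable Tournament Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tournament solution is stable if its choice is unaffected by adding or removing unchosen alternatives. Every stable solution is known to select at least half of the alternatives on average, and the bipartisan set attains this bound. We show that no other stable solution does. The bipartisan set is also the only stable solution that always selects an odd number of alternatives. Neither characterization assumes monotonicity, composition-consistency, or regularity. The proof recovers the equilibrium of the tournament game from stability, using edge switching and the sharp threshold theorem of Friedgut and Kalai.

## 1 Introduction

How few alternatives can be selected from a tournament if the selection must not change when unchosen alternatives come and go? Solutions that meet this requirement are called *stable*, and the search for small stable choice sets has shaped much of the theory of tournament solutions. Dutta (1988) refined the top cycle to the minimal covering set. Brandt (2011) developed Dutta's construction into a general method and proposed the minimal extending set as the next step, with the tournament equilibrium set of Schwartz (1990) conjecturally one step further. Both candidates turned out not to be stable (Brandt et al., 2013, 2017). The top cycle and the minimal covering set are stable, but they exclude nothing in almost all tournaments (Scott and Fey, 2012).

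The *bipartisan set* $BP$ is of a different kind. It is the support of the unique mixed equilibrium of the zero-sum game defined by the tournament (Laffond et al., 1993; Fisher and Ryan, 1995). It is stable, has odd cardinality, and contains half of the alternatives on average (Fisher and Reeves, 1995).

The work closest to ours is that of Brandt et al. (2018), who proved that no stable solution selects fewer than half of the alternatives on average. They also showed that $BP$ is the only solution attaining this bound among the stable solutions that are *monotonic, composition-consistent, and regular* (their Theorem 9 and Corollary 3). These further conditions build in the equilibrium. Every tournament with a fully mixed equilibrium is the summary of a regular tournament, so regularity and composition-consistency force all of its alternatives to be chosen. Regularity has little normative appeal, and Brandt et al. give a stable and monotonic solution that violates it. There could thus have been stable solutions as discriminating as $BP$ that have nothing to do with games.

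We prove that there are none. **Every stable tournament solution other than $BP$ selects strictly more than $n/2$ alternatives on average for all sufficiently large orders $n$, and it selects an even number of alternatives from some tournament.** The problem of finding the most discriminating stable solution therefore has exactly one answer. Although the problem mentions neither lotteries nor payoffs, this answer is the support of a mixed equilibrium.

Section 2 fixes the terminology. The argument then proceeds in four parts.

**Discriminative Power** (Section 3). Attaining the bound $n/2$ is equivalent to a local condition that we call balancedness (Proposition 1). The same condition holds whenever all choice sets are odd (Proposition 2).

**Winning Sets** (Section 4). Whether a newcomer is chosen depends only on which of the currently chosen alternatives it dominates. For balanced solutions, this dependence is monotone (Lemma 4). By a sharp threshold argument, it is a weighted majority rule up to ties (Proposition 3).

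**Switching** (Section 5). Reversing all edges across a cut yields a calculus of signs. We use it to show that replacing a chosen alternative with a 3-cycle does not otherwise affect the choice set (Proposition 4).

**The Characterization** (Section 6). Repeated substitution of 3-cycles drives the weights to an equilibrium, which proves the main result (Theorem 3). We then derive some consequences and show that the statement is tight.

## 2 Preliminaries

### 2.1 Tournaments

Alternatives are drawn from an infinite universe. A *tournament* $T=(A,\succ)$ consists of a finite non-empty set $A$ and an asymmetric relation $\succ$ that compares any two distinct elements of $A$. Its *order* is $|A|$. We identify subsets of $A$ with the subtournaments they induce, and abbreviate $B\cup\{a\}$ and $B\setminus\{a\}$ by $B+a$ and $B-a$. The *dominion* and the *dominators* of $a$ in $B$ are
$$D_B(a)=\{b\in B\mid a\succ b\}\quad\text{and}\quad \overline D_B(a)=\{b\in B\mid b\succ a\}.$$
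The subscript is dropped when $B=A$. An alternative without dominators is a *Condorcet winner*.

A non-empty set $C\subseteq A$ is a *component* if every alternative outside $C$ dominates all of $C$ or none of it. A tournament is *homogeneous* if its automorphism group is transitive. For odd $m$, an example is the *cyclic tournament* on $\mathbb Z_m$, in which $i\succ j$ if and only if $j-i\in\{1,\dots,(m-1)/2\}$. In a *random* tournament, all edges are oriented independently and uniformly.

### 2.2 Tournament Solutions and Stability

A *tournament solution* $S$ assigns to every tournament $T=(A,\succ)$ a non-empty *choice set* $S(T)\subseteq A$. It is required to commute with isomorphisms and to include the Condorcet winner if there is one. In particular, it selects all alternatives of a homogeneous tournament.

**Definition 1.** A non-empty set $B\subseteq A$ is *stable* in $T$ if $S(B)=B$ and $a\notin S(B+a)$ for all $a\in A\setminus B$. The solution $S$ is *stable* if, in every tournament $T$, the set $S(T)$ is stable and no other set is.

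The two requirements on $B$ are the internal and external stability of Brandt (2011). Stability of $S$ is equivalent to the conjunction of the following two conditions (Brandt and Harrenstein, 2011).

- The *strong superset property* (SSP): $S(A)\subseteq B\subseteq A$ implies $S(B)=S(A)$.
- $S(B)=S(C)$ implies $S(B\cup C)=S(B)$.

**Definition 2.** A tournament $B$ is a *basis* of $S$ if $S(B)=B$. A subset $P$ of a basis $B$ is *losing* if $a\notin S(B+a)$ for an additional alternative $a$ with $D_B(a)=P$. Otherwise, $P$ is *winning*.

A set is thus stable if and only if it is a basis in which every outside alternative has a losing dominion. Several of our proofs obtain a contradiction by constructing a tournament with two stable sets.

**Lemma 1.** *Let $S$ be stable, $T=(A,\succ)$ a tournament, and $\emptyset\ne B\subseteq A$. Then $S(A)\subseteq B$ if and only if every $a\in A\setminus B$ has a losing dominion in $S(B)$. In this case, $S(A)=S(B)$.*

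*Proof.* If $S(A)\subseteq B$, then $S(A)$ is stable in $B$ and hence equal to $S(B)$. The alternatives in $A\setminus B$ then have losing dominions in $S(B)$. Conversely, if they do, $S(B)$ is stable in $A$. ∎

### 2.3 The Bipartisan Set

For a probability distribution $p$, we write $p(B)=\sum_{b\in B}p(b)$.

**Theorem 1** (Laffond et al., 1993; Fisher and Ryan, 1995). *For every tournament $T=(A,\succ)$, there is exactly one probability distribution $p$ on $A$ such that*
$$p(D(a))\le p(\overline D(a))\quad\text{for all }a\in A.$$
*Its support has odd cardinality and consists precisely of the alternatives for which equality holds.*

This distribution is the *equilibrium* of $T$, and its support is $BP(T)$. The bipartisan set is stable (Brandt and Harrenstein, 2011).

## 3 Discriminative Power

Let $s_S(n)$ denote the expected size of $S(T)$ for a random tournament $T$ of order $n$. For an alternative $a$, let $T^a$ be obtained from $T$ by reversing all edges incident to $a$. Following Brandt et al. (2018), we say that $S$ satisfies *local reversal symmetry* (LRS) if every alternative $a$ of every tournament $T$ of order at least two belongs to exactly one of $S(T)$ and $S(T^a)$.

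The next lemma and the resulting bound $s_S(n)\ge n/2$ are due to these authors. We include the short proofs.

**Lemma 2** (Brandt et al., 2018). *Let $S$ be stable, $B$ a basis, and $P\subseteq B$. Then $P$ and $B\setminus P$ are not both losing.*

*Proof.* Suppose that they are. Add a disjoint copy $B'=\{x'\mid x\in B\}$ of $B$. For $x,y\in B$, let $x'\succ y$ if and only if $x$ and $y$ are both in $P$ or both outside $P$. Every element of $B'$ has dominion $P$ or $B\setminus P$ in $B$, and every element of $B$ has dominion $P'$ or $B'\setminus P'$ in $B'$. Hence $B$ and $B'$ are both stable, a contradiction. ∎

**Definition 3.** A basis $B$ is *balanced* if exactly one of $P$ and $B\setminus P$ is losing for every $P\subseteq B$. A stable solution is *balanced* if all of its bases are.

**Proposition 1.** *Let $S$ be stable. Then $s_S(n)\ge n/2$ for all $n$, and the following statements are equivalent.*

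1. *$S$ is balanced.*
2. *$S$ satisfies LRS.*
3. *$s_S(n)=n/2$ for all $n\ge2$.*
4. *$s_S(n)=n/2$ for infinitely many $n$.*

*Proof.* Let $|A|=n\ge 2$ and $a\in A$. By Lemma 1, $a$ is unchosen if and only if its dominion in $S(A-a)$ is losing. Passing to $T^a$ replaces this dominion with its complement, so (1) and (2) are equivalent.

In a random tournament, conditional on the subtournament $A-a$, this dominion is a uniformly random subset of $S(A-a)$. Lemma 2 therefore gives $s_S(n)\ge n/2$, and

$$s_S(n)=n/2\iff\text{the choice set of every tournament of order } n-1 \text{ is balanced.}\tag{$*$}$$

This proves that (1) and (3) are equivalent. It remains to show that $s_S(n)=n/2$ implies $s_S(n-1)=(n-1)/2$ for $n\ge3$. To this end, let $B$ be the choice set of a tournament of order $n-2$. If $B$ has a losing subset, add an alternative with that dominion in $B$. The result has order $n-1$ and choice set $B$, so $B$ is balanced by $(*)$.

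Now suppose that $B$ has no losing subset. Then no alternative was excluded, and $|B|=n-2$. Add two alternatives $a$ and $b$ with random edges. By $(*)$, each of them is unchosen with probability exactly $1/2$. By Lemma 1, they are never both unchosen. Consequently, exactly one of the two is chosen in *every* such extension.

Replace some $x\in B$ with a component $\{x_1,x_2,x_3\}$. For each $i$, the resulting tournament extends the copy $B-x+x_i$ of $B$ by two alternatives. Hence exactly one out of any two of $x_1,x_2,x_3$ is chosen, which is impossible. ∎

Balancedness also follows from a parity condition.

**Proposition 2.** *A stable solution all of whose choice sets have odd cardinality is balanced.*

*Proof.* We show by induction on odd $k$ that a random tournament of order $k$ is a basis with probability $2^{1-k}$, and that all bases of order $k$ are balanced. Assume this for all odd $j<k$. In a random tournament of order $n\geq k$, a fixed set of odd size $j<k$ is then the choice set with probability $2^{1-j}2^{-(n-j)}=2^{1-n}$.

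For $n=k$, there are $2^{k-1}-1$ such sets, which leaves probability $2^{1-k}$ for the set of all alternatives. For $n=k+1$, Lemma 2 now shows that a fixed set of size $k$ is the choice set with probability at most $2^{-k}$. There are $2^k$ odd subsets in total, and their probabilities sum to one. Equality must therefore hold, which means that every basis of order $k$ is balanced. ∎

## 4 Winning Sets

*Throughout Sections 4 and 5, $S$ is a stable and balanced tournament solution.*

In this section, we view the winning subsets of a basis as the winning coalitions of a voting game. Since Condorcet winners are chosen, the whole basis is winning and the empty set is losing. The first non-trivial case is the 3-cycle.

**Lemma 3.** *A subset of a 3-cycle is losing if and only if it has at most one element.*

*Proof.* By symmetry and balancedness, the only other possibility is that the losing sets are those with zero or two elements. Consider the tournament consisting of the 3-cycles $B=\{a,b,c\}$ and $C=\{a,d,e\}$, where $a\succ b\succ c\succ a$ and $a\succ d\succ e\succ a$, and the further edges
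$$d\succ b,\qquad d\succ c,\qquad e\succ b,\qquad c\succ e.$$
We have $D_B(d)=\{b,c\}$, $D_B(e)=\{a,b\}$, $D_C(b)=\emptyset$, and $D_C(c)=\{a,e\}$. Both $B$ and $C$ would thus be stable. ∎

This single case implies monotonicity for all bases.

**Lemma 4.** *In every basis $B$, subsets of losing sets are losing.*

*Proof.* We first show that $B$ does not contain three pairwise disjoint winning sets $W_1,W_2,W_3$. Otherwise, add a 3-cycle $C=\{c_1,c_2,c_3\}$ with $D_B(c_i)=B\setminus W_i$. These dominions are losing, so $B$ is stable. Every element of $B$ dominates at most one element of $C$, so $C$ is stable by Lemma 3. This is a contradiction.

Next, suppose that $B$ contains two disjoint winning sets $W_1$ and $W_2$. By the previous paragraph, $R=B\setminus(W_1\cup W_2)$ is losing. Add a disjoint copy $B'$ of $B$, and let
$$D_B(x')=\begin{cases}B\setminus W_1&\text{if }x\in W_1,\\ B\setminus W_2&\text{if }x\in W_2,\\ \emptyset&\text{if }x\in R.\end{cases}$$
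The dominions in $B'$ of the elements of $W_1$, $W_2$, and $R$ are then $B'\setminus W_2'$, $B'\setminus W_1'$, and $R'$, respectively. All six dominions are losing. Hence $B$ and $B'$ are both stable, again a contradiction.

Finally, if a losing set $Q$ had a winning subset $P$, then $P$ and $B\setminus Q$ would be disjoint winning sets. ∎

For a family $\mathcal W$ of subsets of an $m$-element set, let $\mu_q(\mathcal W)$ be the probability that $\mathcal W$ contains a random subset that includes each element independently with probability $q$. If $\mathcal W$ is closed under taking supersets, $\mu_q(\mathcal W)$ is non-decreasing in $q$.

**Theorem 2** (Friedgut and Kalai, 1996, Theorem 2.1). *There is an absolute constant $\kappa$ with the following property. Let $\mathcal W$ be closed under taking supersets and invariant under a transitive permutation group, and let $0<\varepsilon<1/2$. If $\mu_q(\mathcal W)>\varepsilon$, then $\mu_{q'}(\mathcal W)>1-\varepsilon$ whenever $q+\kappa\log(1/(2\varepsilon))/\log m\le q'\le1$.*

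Sharp thresholds have previously been applied to social choice by Kalai (2004). Here, they show that large cyclic tournaments treat random newcomers almost as majority rule would. Confronting an arbitrary basis with such a tournament then produces weights. The duality step in the proof is the one behind the characterization of weighted voting games by trade robustness (Taylor and Zwicker, 1992).

**Proposition 3.** *For every basis $B$, there is a probability distribution $w$ on $B$ such that $w(P)\le1/2$ for all losing sets $P$.*

*Proof.* Suppose not. Apply the minimax theorem to the game in which one player names an element $b\in B$, the other names a losing set $P$, and the latter wins if $b\in P$. We obtain $\delta\in(0,1/2)$ and a probability distribution $\nu$ on losing sets such that every $b\in B$ lies in a $\nu$-random set with probability at least $1/2+\delta$.

Let $C$ be a cyclic tournament of odd order $m$ that is disjoint from $B$. It is homogeneous and hence a basis. Its family $\mathcal W$ of winning sets is invariant under rotations and, by Lemma 4, closed under taking supersets. By balancedness, $\mu_{1/2}(\mathcal W)=1/2$. Put $\varepsilon=1/(|B|+2)$. If $m$ is sufficiently large, Theorem 2 yields
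$$\mu_{1/2-\delta}(\mathcal W)\le\varepsilon,$$
because otherwise $\mu_{1/2}(\mathcal W)>1-\varepsilon>1/2$.

Now draw the dominions $D_B(c)$, $c\in C$, independently from $\nu$. In the resulting tournament on $B\cup C$, the set $B$ is always stable. For fixed $b\in B$, the elements of $C$ belong to $D_C(b)$ independently and with a common probability of at most $1/2-\delta$. Thus $D_C(b)$ is winning with probability at most $\varepsilon$. Since $|B|\varepsilon<1$, there is an outcome in which all of these dominions are losing. Then $C$ is stable as well, a contradiction. ∎

## 5 Switching

The weights in Proposition 3 need not be unique, and so far nothing ties them to the edges within $B$. To establish this connection, we have to compare overlapping bases.

For $T=(A,\succ)$ and $\sigma:A\to\{-1,1\}$, the *switching* $T^\sigma$ is obtained by reversing every edge whose endpoints have different signs. Note that $T^\sigma=T^{-\sigma}$. Brandl (2017) used switchings to determine the distribution of equilibrium supports in random symmetric zero-sum games. In our setting, no game is available, and the required facts must be derived from stability.

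### 5.1 Signs

The first lemma is an analogue of the unique sink property of cube orientations (Szabó and Welzl, 2001).

**Lemma 5.** *Let $T=(A,\succ)$ be a tournament, $\emptyset\ne K\subseteq A$, and $W=A\setminus K$. There is exactly one $\sigma$ that equals $1$ on $K$ and satisfies $W\subseteq S(T^\sigma)$.*

*Proof.* We use induction on $|W|$ and consider only functions $\sigma$ that equal $1$ on $K$. Let $F$ be a proper subset of $W$, and let $Z$ be the choice set of the restriction of $T^\sigma$ to $F\cup K$. By Lemma 1, $S(T^\sigma)\cap W=F$ if and only if $F\subseteq Z$ and, in $T^\sigma$, every $a\in W\setminus F$ has a losing dominion in $Z$.

By the induction hypothesis, exactly one choice of $\sigma$ on $F$ meets the first condition. Changing $\sigma(a)$ replaces the dominion of $a$ in $Z$ with its complement. By balancedness, exactly one extension of this choice meets the second condition. Each of the $2^{|W|}-1$ proper subsets of $W$ thus accounts for exactly one $\sigma$, and exactly one $\sigma$ is left for $W$ itself. ∎

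**Lemma 6.** *Every basis has odd order. For every tournament $T=(A,\succ)$ and every $B\subseteq A$ of odd size, there is a function $\sigma_B:A\to\{-1,1\}$, unique up to a global sign, such that $S(T^{\sigma_B})=B$.*

*Proof.* We first show by induction that a tournament $B$ is turned into a basis by no $\sigma$ if $|B|$ is even, and by exactly one pair $\pm\sigma$ if $|B|$ is odd. This is clear for $|B|=1$. Otherwise, fix $x\in B$ and let $W=B-x$. By Lemma 5, there is exactly one pair $\pm\sigma$ with $W\subseteq S(B^\sigma)$.

If $|B|$ is odd, no switching turns $W$ into a basis, and so $S(B^\sigma)=B$. If $|B|$ is even, some switching turns $W$ into a basis, and a suitable sign for $x$ makes its dominion in $W$ losing. This must be the pair $\pm\sigma$. Hence $S(B^\sigma)=W$, and no switching of $B$ is a basis.

Now let $B\subseteq A$ be odd, and choose $\sigma_B$ on $B$ so that $B$ becomes a basis. For every $a\in A\setminus B$, exactly one value of $\sigma_B(a)$ gives $a$ a losing dominion in $B$. ∎

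For a set $B$ of odd size and alternatives $a,b$, define
$$\tau_B(a,b)=\sigma_B(a)\,\sigma_B(b).$$
By the proof above, this sign depends only on the subtournament $B\cup\{a,b\}$, and it is invariant under isomorphisms. Moreover, $\tau_B(a,b)\,\tau_B(b,c)=\tau_B(a,c)$, and $S(T)=B$ if and only if $\tau_B$ is identically $1$.

The next lemma relates the signs of different sets. For $BP$, it reflects the description of equilibria by Pfaffians (Kaplansky, 1995). The symbol $\triangle$ denotes symmetric difference.

**Lemma 7.** *If $|B|$ is odd and $a\ne b$, then $\tau_{B\triangle\{a,b\}}(a,b)=-\tau_B(a,b)$.*

*Proof.* Let $B'=B\triangle\{a,b\}$, and restrict $T$ to $B\cup B'=B\cup\{a,b\}$. If the two signs were equal, we could normalize $\sigma_B$ and $\sigma_{B'}$ so that they agree on $K=\{a,b\}$. In both switchings, all of $W=B\cap B'$ is chosen. Lemma 5, applied to $T^{\sigma_B}$, then gives $\sigma_B=\sigma_{B'}$. Hence $B=B'$, a contradiction. ∎

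### 5.2 Components

We now apply Lemma 7 to components of size two and three.

**Lemma 8.** *For every basis $B$ and every $x\in B$, both $D_B(x)$ and $\overline D_B(x)$ are losing.*

*Proof.* Add an alternative $y$ such that $\{x,y\}$ is a component and $x\succ y$. The set $B'=B-x+y$ is a basis isomorphic to $B$. We have $\tau_B(x,y)=1$ if and only if $D_B(x)$ is losing in $B$. By the isomorphism, $\tau_{B'}(x,y)=1$ if and only if $D_B(x)+x$ is losing in $B$.

According to Lemma 7, exactly one of these two sets is losing. By Lemma 4, it is $D_B(x)$. The set $D_B(x)+x$ is therefore winning, and its complement $\overline D_B(x)$ is losing. ∎

**Proposition 4.** *Let $x\in S(T)$, and let $T'$ be obtained from $T$ by replacing $x$ with a component $C$ that is a 3-cycle. Then $S(T')=(S(T)-x)\cup C$.*

*Proof.* Write $C=\{x,y,z\}$ with $x\succ y\succ z\succ x$, and let $F=S(T)-x$. By Lemma 6, $|F|$ is even. The statement is clear if $T'=C$. Otherwise, fix an alternative $a\notin C$ and consider the sets
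$$U=F\triangle\{a\}\qquad\text{and}\qquad H=U\cup\{x,y\},$$
both of odd size. All signs below refer to $T'$.

We claim that $\tau_H(y,z)=1$. Since $x$ and $y$ have the same dominion in $U$, we have $\tau_U(x,y)=1$. Lemma 7 gives $\tau_H(x,y)=-1$, so we may normalize $\sigma_H(y)=1$ and $\sigma_H(x)=-1$.

Switch the alternatives of $H$ according to $\sigma_H$, and give $z$ the sign $1$. In the resulting tournament, $H$ is a basis. The alternative $z$ is still dominated by $y$, is now also dominated by $x$, and has the same dominion in $U$ as $y$. Its dominion in $H$ is therefore contained in that of $y$, and it is losing by Lemmas 8 and 4. Hence $\sigma_H(z)=1$, which proves the claim.

Next, observe that $F+x$ is stable in the subtournament of $T'$ without $z$. Indeed, $F+x=S(T)$, and the dominion of $y$ in $F+x$ equals that of $x$, which is losing by Lemma 8. Thus $\tau_{F+x}(a,y)=1$.

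Since $(F\cup C)\triangle\{a,z\}=H$ and $H\triangle\{a,y\}=F+x$, Lemma 7 and the claim yield
$$\tau_{F\cup C}(a,z)=-\tau_H(a,z)=-\tau_H(a,y)=\tau_{F+x}(a,y)=1.$$
Rotating $C$ is an automorphism of $T'$ that fixes $a$ and $F\cup C$. Hence $\tau_{F\cup C}(a,c)=1$ for all $c\in C$. As $a\notin C$ was arbitrary, $\sigma_{F\cup C}$ is constant, and $S(T')=F\cup C$. ∎

## 6 The Characterization

### 6.1 Main Result

Replacing alternatives with homogeneous components is a familiar device in the study of $BP$ (see Laslier, 1997). We use it to make the weight of each single alternative negligible.

**Theorem 3.** *For a stable tournament solution $S$, the following statements are equivalent.*

1. *$S=BP$.*
2. *$s_S(n)=n/2$ for infinitely many $n$.*
3. *$|S(T)|$ is odd for every tournament $T$.*
4. *$S$ satisfies LRS.*

*Proof.* By Theorem 1, (1) implies (3). By Propositions 1 and 2, (3) implies that $S$ is balanced, and balancedness is equivalent to each of (2) and (4). It therefore suffices to show that every stable and balanced solution $S$ equals $BP$.

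Let $T=(A,\succ)$ be a tournament and $B=S(T)$. Let $C_0$ consist of a single alternative, and obtain $C_{k+1}$ from $C_k$ by replacing every alternative with a 3-cycle. The tournament $C_k$ is homogeneous and has order $3^k$. Each of its alternatives thus has $(3^k-1)/2$ dominators and a dominion of the same size.

Let $T_k$ arise from $T$ by replacing every $x\in B$ with a copy of $C_k$, and let $B_k$ be the union of these components. Repeated application of Proposition 4 shows that $S(T_k)=B_k$.

Proposition 3 provides a distribution $w$ on $B_k$ under which every losing set has weight at most $1/2$. The set of all such distributions is convex and invariant under the automorphisms of $B_k$. By averaging over the automorphisms of the components, we may assume that $w$ is constant on each component. Let $p_k(x)$ be the total weight of the component that replaces $x\in B$, and put $p_k(a)=0$ for $a\in A\setminus B$.

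Every $a\in A\setminus B$ has a losing dominion in $B_k$, and so
$$p_k(D(a))\le\tfrac12.$$
For $x\in B$, apply Lemma 8 to any alternative in the component that replaces $x$. This gives
$$p_k(D(x))+\tfrac{1-3^{-k}}2\,p_k(x)\le\tfrac12\qquad\text{and}\qquad p_k(\overline D(x))+\tfrac{1-3^{-k}}2\,p_k(x)\le\tfrac12 .$$

Let $p$ be the limit of a convergent subsequence of $(p_k)$. It is a probability distribution with support in $B$. For $x\in B$, the left-hand sides of the last two inequalities sum to one in the limit, so both become equalities. Consequently,
$$p(D(x))=p(\overline D(x))\ \text{ for }x\in B\qquad\text{and}\qquad p(D(a))\le\tfrac12\le p(\overline D(a))\ \text{ for }a\in A\setminus B.$$
Thus $p$ is the equilibrium of $T$. Its support $BP(T)$ lies in $B$ and, by Theorem 1, contains every alternative for which equality holds. Hence $BP(T)=B$. ∎

### 6.2 Consequences

The statement announced in the introduction follows by combining Theorem 3 with the lower bound of Proposition 1.

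**Corollary 1.** *If $S\ne BP$ is stable, then $s_S(n)>s_{BP}(n)=n/2$ for all sufficiently large $n$. In particular, $BP$ is the only stable solution that satisfies $|S(T)|\le|BP(T)|$ for all $T$.*

In the presence of LRS, stability can be weakened to SSP.

**Corollary 2.** *$BP$ is the only tournament solution that satisfies SSP and LRS.*

*Proof.* $BP$ has both properties. Conversely, let $S$ satisfy SSP and LRS. By Theorem 3, it suffices to show that $S$ is stable. SSP implies that $S(T)$ is a stable set in $T=(A,\succ)$. Let $B$ be any stable set. We prove $S(T)=B$ by induction on $|A\setminus B|$, the case $B=A$ being trivial.

Take $a\in A\setminus B$. By the induction hypothesis, $S(A-a)=B$. Suppose that $a\in S(T)$. Then LRS gives $a\notin S(T^a)$, and SSP gives $S(T^a)=B$. By SSP again, $a$ is unchosen in the restriction of $T^a$ to $B+a$. LRS now implies $a\in S(B+a)$ in $T$, which contradicts the stability of $B$. Hence $a\notin S(T)$, and SSP yields $S(T)=S(A-a)=B$. ∎

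The proof of Theorem 3 uses arbitrarily large tournaments. There is nevertheless a version for bounded orders.

**Corollary 3.** *For every $k$, there is an $N$ with the following property. If $S$ is defined and stable on all tournaments of order at most $N$, and $s_S(n)\le n/2$ for $2\le n\le N$, then $S$ agrees with $BP$ on all tournaments of order at most $k$.*

*Proof.* Otherwise, there is a counterexample for every $N$. There are only finitely many ways to define a solution up to any given order, so a subsequence of the counterexamples is eventually constant on every tournament. Its limit is stable, satisfies $s_S(n)\le n/2$ for all $n\ge2$, and differs from $BP$. This contradicts Corollary 1. ∎

### 6.3 Tightness

**Approximate optimality.** The equality in Theorem 3(2) cannot be relaxed to $s_S(n)=n/2+o(1)$. Let $S^*(T)=A$ if $|BP(T)|=3$, and let $S^*(T)=BP(T)$ otherwise. The stability of $BP$ shows that $S^*(T)$ is a stable set for $S^*$.

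Conversely, let $B$ be any stable set for $S^*$. Since $BP\subseteq S^*$, we have $BP(B+a)=BP(B)=BP(A)$ for all $a\in A\setminus B$. If this set has three elements, there can be no such $a$, and $B=A$. Otherwise, $B=BP(B)=BP(A)$. In both cases $B=S^*(T)$, so $S^*$ is stable.

By the proof of Proposition 2, every set of odd size is the bipartisan set with probability $2^{1-n}$. For $n\geq 3$, it follows that
$$s_{S^*}(n)=\frac n2+(n-3)\binom n3\,2^{1-n}.$$

**Set inclusion.** Average size cannot be replaced with inclusion. Brandt et al. (2018, Remark 7) construct a stable solution that excludes an alternative from a regular tournament and therefore does not contain $BP$. Together with Corollary 1, this shows that no stable solution refines all others.

**Stability.** The hypothesis of stability cannot be dropped, because there are unstable solutions that satisfy LRS (Brandt et al., 2018, Remark 6).

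## 7 Conclusion

We have shown that the bipartisan set is characterized by each of the following pairs of conditions:

1. stability and minimum average size;
2. stability and odd cardinality of all choice sets;
3. the strong superset property and local reversal symmetry.

Monotonicity, composition-consistency, and regularity are consequences of each pair. Theorem 3 applies to all stable solutions, whether or not they arise from qualified subsets, retentive sets, or games. Table 1 summarizes the situation.

| Solution | Stable | Average size | Always odd |
|---|---|---|---|
| Top cycle | ✓ | $(1-o(1))\,n$ | – |
| Minimal covering set | ✓ | $(1-o(1))\,n$ | – |
| $S^*$ (Section 6.3) | ✓ | $n/2+o(1)$ | – |
| Any stable $S\neq BP$ | ✓ | $>n/2$ for large $n$ | – |
| Bipartisan set | ✓ | $n/2$ | ✓ |

*Table 1: Discriminative power of stable tournament solutions. See Scott and Fey (2012) for the averages in the first two rows.*

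Two questions are not answered by our methods. The first is whether a stable solution with average size $(1/2+o(1))n$ must agree with $BP$ on all but $o(n)$ alternatives in almost all tournaments. The second is whether a stable, monotonic, and composition-consistent solution can exclude alternatives from regular tournaments, as Brandt (2011) had conjectured for the minimal extending set. By Corollary 1, any such solution is strictly less discriminating than the bipartisan set for all large orders.
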